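# Global regularity for rapidly rotating compressible viscous fluids with no relation between the Mach and Rossby numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional compressible Navier–Stokes–Coriolis system has a global strong solution for every datum in the critical Besov space, provided the Mach number $\varepsilon$ is small and the rotation speed $|\Omega|$ is large. We need no relation between the two parameters and no extra low-frequency hypothesis. The limiting dynamics changes at $|\Omega|\sim\varepsilon^{-3/2}$. Below this scale it is linear. From this scale on it is governed by equations of Zakharov–Kuznetsov–Burgers type, which we solve globally. We also prove a small-data theorem uniform in $\varepsilon$ and $\Omega$. At fixed Mach number, we show that rotation alone gives global solutions for arbitrarily large horizontal velocities.

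## 1. Introduction

On $\mathbb R^3$ we consider
$$
\begin{cases}\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u+\Omega Ju)+\varepsilon^{-2}\nabla P(\rho)=\mathcal Lu,\\
(\rho,u)|_{t=0}=(1+\varepsilon a_0,u_0).\end{cases}\tag{1.1}
$$
Here $Ju=e_3\times u$ and $\mathcal L=\mu\Delta+(\mu+\mu')\nabla\operatorname{div}$, with $\mu>0$ and $\nu=2\mu+\mu'>0$. The pressure is smooth and $P'(1)=1$. We write
$$a=\varepsilon^{-1}\log\rho,\qquad U=(a,u),\qquad U_0=(a_0,u_0),\qquad u_h=(u^1,u^2,0),$$
$$\mathcal L_v=\mu\Delta_h+\nu\partial_3^2,\qquad \mathcal L_h=\tfrac{\mu+\nu}2\Delta_h+\mu\partial_3^2 .$$

Let $B^s=\dot B^s_{2,1}(\mathbb R^3)$, and let $f_j=\Delta_jf$ be the homogeneous dyadic blocks. On a time interval $I$ we use the Chemin–Lerner norms
$$\|f\|_{q;s}=\sum_{j\in\mathbb Z}2^{js}\|f_j\|_{L^q(I;L^2)},\qquad \|f\|_{q;s,s'}=\|f\|_{q;s}+\|f\|_{q;s'}.$$
The critical space is $\mathcal X=(B^{1/2}\cap B^{3/2})\times B^{1/2}$. It contains the Matsumura–Nishida class $H^3\times H^3$.

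A *strong solution* satisfies $\rho>0$, $\rho-1\in C_tB^{3/2}$ and $u\in C_tB^{1/2}\cap L^1_{t,\rm loc}B^{5/2}$. Data $(a_0,u_0)\in B^{3/2}\times B^{1/2}$ with positive density have a unique local strong solution, and $\|\rho-1\|_{\infty;3/2}+\|u\|_{\infty;1/2}$ is locally finite ([FW1, Proposition 4.1], [FW2, Lemma 4.1]).

### Previous results

For incompressible fluids, fast rotation gives global regularity for large data [BMN, CDGG, IT], and the small-data threshold is independent of $\Omega$ [HS]. For compressible fluids with $\Omega=0$, Danchin [D] proved global existence for small data in $\mathcal X$. Fujii [Fu] treated large data at low Mach number, assuming that the incompressible solution is global.

For (1.1), the best existence results I know are due to Fujii and Watanabe.

* For $U_0\in\mathcal X$ and each **finite** $T$, the solution exists on $[0,T]$ if $\Omega_T\le|\Omega|\le1/\varepsilon$ [FW1].
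* If **in addition** $U_0\in\dot B^{-3/2}_{2,\infty}$, the solution is global when $\Omega_0\le|\Omega|\le c_0/\varepsilon$, where $c_0$ is small and depends on the data [FW2].

The global result excludes the quasi-geostrophic scaling $\Omega=1/\varepsilon$ and all faster rotations. Those regimes have been studied for weak solutions in a slab [FGN, Fa]. Related work treats inviscid fluids [NS] and fluids with capillarity [K]. The recent preprint [L] concerns the low Mach number limit of large solutions of (1.1). I have not had access to its full text, and nothing from it is used here.

### New results

**Theorem A (small data, uniformly in both parameters).** There are $\delta,C>0$, depending only on $\mu,\mu',P$, with the following property. Let $\varepsilon>0$, $\Omega\in\mathbb R$ and
$$d:=\|U_0\|_{B^{1/2}}+\varepsilon\|a_0\|_{B^{3/2}}\le\delta .$$
Then the solution is global, and on $[0,\infty)$
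$$\|U\|_{\infty;1/2}+\varepsilon\|a\|_{\infty;3/2}+\|u\|_{2;3/2}\le Cd .$$

**Theorem B (arbitrary critical data).** For every $U_0\in\mathcal X$ and $\eta>0$ there is $M$ such that the solution is global whenever
$$0<\varepsilon\le1/M,\qquad|\Omega|\ge M .$$
Moreover, on $[0,\infty)$,
$$\varepsilon\|a\|_{\infty;3/2}\le\eta,\qquad\|u\|_{2;3/2}\le M,\qquad\sup_{t\ge M}\|U(t)\|_{B^{1/2}}\le\eta .\tag{1.2}$$

**Theorem C (the limiting dynamics).** Fix $U_0\in\mathcal X$. Let $\varepsilon_n\to0$ and $\Omega_n\to+\infty$, with
$$\varepsilon_n\Omega_n\to\beta\in[0,\infty],\qquad \Omega_n^{-2}\varepsilon_n^{-3}\to\kappa\in[0,\infty].$$
Let $U_n=(a_n,u_n)$ be the solutions, and let $\mathcal S_n(t)$ be the unitary group of the linearized inviscid system.

1. If $\kappa=\infty$, then
$$\sup_{t\ge0}\|U_n(t)-\mathcal S_n(t)e^{t\bar{\mathcal B}}U_0\|_{B^{1/2}}\to0,$$
where $\bar{\mathcal B}$ is the parabolic multiplier (6.3).
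2. If $\kappa<\infty$, then
$$\sup_{t\ge0}\big\|\tfrac12(a_n\pm u_n^3)(t,\cdot\pm te_3/\varepsilon_n)-r_\pm(t)\big\|_{B^{1/2}}\to0 .$$
Here, with $\Gamma=1+P''(1)/2$, the functions $r_\pm$ are the global solutions of
$$\partial_tr_\pm\pm\Gamma r_\pm\partial_3r_\pm\pm\tfrac\kappa2\Delta_h\partial_3r_\pm=\tfrac12\mathcal L_vr_\pm,\qquad r_\pm(0)=\tfrac12(a_0\pm u_0^3).\tag{1.3}$$

In case 2 the Strichartz norms of the solution do not tend to zero, unless $a_0=u_0^3=0$. So the dispersive smallness on which [FW1, FW2] rely is false in part of the range of Theorem B.

**Theorem D (rotation alone).** Let $a_0,w_0\in H^\infty$. There are $\varepsilon_1=\varepsilon_1(a_0,w_0)>0$ and a data-independent $\delta_1>0$ with the following property. Fix $\varepsilon>0$ such that
$$\varepsilon\le\varepsilon_1\qquad\text{or}\qquad\|(a_0,w_0)\|_{B^{1/2}}+\varepsilon\|a_0\|_{B^{3/2}}\le\delta_1 .$$
Then for **every** horizontal field $v_0\in H^\infty$, the solution with $u_0=v_0+w_0e_3$ is global for all sufficiently large $|\Omega|$.

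For example, one may take $\varepsilon=1$, initial density $1$, and any horizontal $u_0\in H^\infty$, however supersonic or compressive. We do not settle the case of fixed $\varepsilon$ with arbitrary $(a_0,w_0)$. The threshold in Theorem B is not quantitative.

### Method

Rotation weakens the damping of the density, and the damping degenerates as $\Omega\to\infty$. We therefore give up global $L^1$-in-time bounds and use only $L^2$-in-time dissipation. One cubic term in the energy identity then lacks a dissipated factor. This term vanishes *exactly* on geostrophically balanced states, and a normal form in the spirit of Shatah [Sh] controls the rest.

The result is a stability theorem uniform in $\Omega$. We apply it to approximate solutions built by Schochet's filtering method [Sc].

The reflection $x_2\mapsto-x_2$ reverses the sign of $\Omega$, so we assume $\Omega\ge0$. Implicit constants never depend on $\Omega$ or $\varepsilon$.

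## 2. Tools

Time exponents below obey Hölder's relation. We use the embeddings $B^{1/2}\subset L^3$ and $B^{3/2}\subset L^\infty$, and the standard estimates [BCD, Chapter 2]
$$\|fg\|_{q;s_1+s_2-3/2}\lesssim\|f\|_{q_1;s_1}\|g\|_{q_2;s_2}\qquad(s_1,s_2\le\tfrac32,\ s_1+s_2>0),\tag{2.1}$$
$$\|fg\|_{q;s}\lesssim\|f\|_{q_1;3/2}\|g\|_{q_2;s}+\|f\|_{q_3;s+\vartheta}\|g\|_{q_4;3/2-\vartheta}\qquad(s>0,\ \vartheta\ge0),\tag{2.2}$$
$$\|F(f)\|_{q;s}\le C(F,\|f\|_{L^\infty_{t,x}})\|f\|_{q;s}\qquad(s>0,\ F\text{ smooth},\ F(0)=0).\tag{2.3}$$

For $0\le s_1\le\frac52$, $s_2\le\frac32$ and $s_1+s_2>0$, we also have
$$\sum_j2^{j(s_1+s_2-3/2)}\|[\Delta_j,f]g\|_{L^qL^2}\lesssim\|f\|_{q_1;s_1}\|g\|_{q_2;s_2}.\tag{2.4}$$
To see this, use Bony's decomposition:
$$[\Delta_j,f]g=[\Delta_j,T_f]g+\Delta_j(T_gf+R(f,g))-(fg_j-T_fg_j).$$
In $L^2$, the first term is at most $C2^{-j}\sum_{l\le j+C}\|\nabla f_l\|_{L^\infty}\sum_{|l-j|\le C}\|g_l\|_{L^2}$, which uses $s_1\le\frac52$. The middle terms obey the usual paraproduct and remainder bounds. The last is at most $C2^{3j/2}\|g_j\|_{L^2}\sum_{l\ge j-C}\|f_l\|_{L^2}$, which uses $s_1\ge0$.

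Suppose $\partial_tz+Kz-Az=g$, where $K$ is a skew-Hermitian Fourier multiplier and $A(\xi)\le-c|\xi|^2$. Since $|e^{t(A-K)(\xi)}|\le e^{-ct|\xi|^2}$, we have, uniformly in $K$,
$$\|z\|_{q;s+2/q}\lesssim\|z(t_0)\|_{B^s}+\|g\|_{q_1;s-2+2/q_1}\qquad(1\le q_1\le q\le\infty).\tag{2.5}$$

If $\partial_t\sigma+v\cdot\nabla\sigma=f$ and $0<s\le\frac52$, then (2.4) gives
$$\|\sigma\|_{\infty;s}\lesssim\|\sigma(t_0)\|_{B^s}+\|f\|_{1;s}+\|v\|_{1;5/2}\|\sigma\|_{\infty;s}.\tag{2.6}$$
For $s>\frac52$ one adds $\|v\|_{1;s+1}\|\sigma\|_{\infty;3/2}$ on the right, to bound $T_{\nabla\sigma}v$.

For a sequence $A=(A_j(t))$ put $[A]_{q;s}=\sum_j2^{js}\|A_j\|_{L^q(I)}^{1/2}$. This quantity is subadditive.

**Lemma 1.** Let $s\in\{\frac12,\frac32\}$, and let $(s_1,s_2,s_3)$ be one of
$$\text{(a) }(s+1,s,\tfrac12),\qquad\text{(b) }(s+1,\tfrac32,s-1),\qquad\text{(c) }(\tfrac12,2s-\tfrac12,\tfrac32).$$
Let $A_j$ be one of
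$$\int\phi_jv_j\psi,\qquad\int m\,\phi_j[\Delta_j,v]\psi,\qquad\int m\,v_j[\Delta_j,\phi]\psi ,$$
with $m=1$ and $q_0=\infty$ in the first case. If $1/q=\sum_{i=0}^31/q_i$, then
$$[A]_{q;s}^2\lesssim\|m\|_{L^{q_0}L^\infty}\|v\|_{q_1;s_1}\|\phi\|_{q_2;s_2}\|\psi\|_{q_3;s_3}.$$

*Proof.* In each case $s_1+s_2+s_3=2s+\frac32$, and (2.4) applies to both $(s_1,s_3)$ and $(s_2,s_3)$. In the first integral only the frequencies $\lesssim2^j$ of $\psi$ contribute. Their $L^{q_3}L^\infty$ norm is $\lesssim2^{j(3/2-s_3)}\|\psi\|_{q_3;s_3}$.

Hence, for all three integrals, $\|A_j\|_{L^q}$ is at most $C2^{-2js}c_jc_j'$ times the stated product, where $\sum c_j\le1$ and $\sum c'_j\le1$. Take square roots and apply Cauchy–Schwarz. ∎

## 3. An a priori estimate uniform in the rotation

The change of unknown
$$U\longmapsto(\sigma,u)(t,x)=\varepsilon U(\varepsilon^2t,\varepsilon x),\qquad\Omega\longmapsto\varepsilon^2\Omega\tag{3.1}$$
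multiplies $\|\cdot\|_{q;s}$ by a factor comparable to $\varepsilon^{s-1/2-2/q}$. With $h(\sigma)=\int_0^\sigma P'(e^y)\,dy$, it turns (1.1) into
$$\partial_t\sigma+u\cdot\nabla\sigma+\operatorname{div}u=0,\qquad\partial_tu+u\cdot\nabla u+\Omega Ju+\nabla h(\sigma)-e^{-\sigma}\mathcal Lu=0 .\tag{3.2}$$
Sections 3 and 4 use these variables.

On $I=[t_0,t_1]$, consider the more general system
$$\partial_t\sigma+(u+b)\cdot\nabla\sigma+\operatorname{div}u=f,\qquad\partial_tu+\Omega Ju+\nabla h(\sigma)-\mathcal Lu=g .\tag{3.3}$$
Set
$$X=\|(\sigma,u)\|_{\infty;1/2,3/2}+\|u\|_{2;3/2,5/2},\qquad N=\|b\|_{2;3/2}+\|b\|_{1;5/2},$$
$$\mathcal F=\mathcal F(f,g)=\|f\|_{1;1/2,3/2}+\|f\|_{2;1/2}+\|g\|_{2;-1/2,1/2}.$$

**Proposition 2.** There are $\eta_0,C>0$, independent of $\Omega$ and $I$, such that $X+N+\mathcal F\le\eta_0$ implies
$$X\le C\big(\|(\sigma,u)(t_0)\|_{B^{1/2}\cap B^{3/2}}+\mathcal F\big).$$

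*Proof.* Put $Y=X+\mathcal F$, and let $s\in\{\frac12,\frac32\}$. We write $(c_j)$ for nonnegative sequences with sum at most $1$.

**Step 1: the dissipated part of the density.** Let $H=h(\sigma)$ and $G=\mathcal Lu+g$. By (2.1), (2.3) and the first equation,
$$\|H\|_{\infty;1/2,3/2}+\|(\partial_t\sigma,\partial_tH,G)\|_{2;1/2}\lesssim Y .$$
Apply $\Delta_j$ to the $i$th component of the second equation and test with $\partial_iH_j$:
$$\|\partial_iH_j\|_{L^2}^2=-\frac d{dt}\int u^i_j\,\partial_iH_j-\int\partial_iu_j^i\,\partial_tH_j+\int(G_j-\Omega Ju_j)^i\,\partial_iH_j .$$
Integrating in time gives
$$2^{j/2}\|\partial_iH_j\|_{L^2L^2}\lesssim c_jY+\Omega\,2^{j/2}\|(Ju_j)^i\|_{L^2L^2}.$$
Since $(Ju)^3=0$, we obtain
$$\|\partial_3H\|_{2;1/2}\lesssim Y,\qquad2^{3j/2}\|H_j\|_{L^2L^2}\lesssim c_jY\Big(1+\frac\Omega{2^j+2^{2j}}\Big).$$

Let $S$ be the Fourier projection onto $\{|\xi|+|\xi|^2\le\Omega\}$. Then
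$$\|(1-S)H\|_{2;3/2}\lesssim Y,\qquad\|SH\|_{2;5/2,7/2}+\|\partial_tSH\|_{2;3/2}\lesssim\Omega Y .$$
Define $\tilde\sigma=h^{-1}(SH)$. This is possible because $h'(0)=1$ and $\|SH\|_{L^\infty}\lesssim X$. For any fixed smooth $F$ with $F(0)=0$, (2.1) and (2.3) give
$$\begin{aligned}&\|(F(\sigma),F(\tilde\sigma))\|_{\infty;1/2,3/2}+\|\partial_3F(\sigma)\|_{2;1/2}+\|F(\sigma)-F(\tilde\sigma)\|_{2;3/2}\lesssim Y,\\&\|F(\tilde\sigma)\|_{2;5/2,7/2}+\|\partial_tF(\tilde\sigma)\|_{2;3/2}\lesssim\Omega Y .\end{aligned}\tag{3.4}$$

**Step 2: a weighted energy.** Write $\rho=e^\sigma$ and $h'=h'(\sigma)$, and set
$$\mathcal E_j=\frac12\int\Big(\rho\,\sigma_j^2+\frac\rho{h'}|u_j|^2\Big).$$
The weight on $u_j$ is scalar, so the Coriolis term drops out. Because $\rho/h'$ is uniformly close to $1$, Bernstein's inequality gives
$$\int(\rho/h')\,u_j\cdot\mathcal Lu_j\le-c2^{2j}\|u_j\|_{L^2}^2 .$$
Also $\partial_t\rho+\operatorname{div}(\rho(u+b))=\rho(f+\operatorname{div}b)$. Therefore
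$$\mathcal E_j'+c2^{2j}\|u_j\|_{L^2}^2\le\mathcal T_j(u,\sigma)+C\mathcal R_j,\tag{3.5}$$
where
$$\mathcal T_j(v,\sigma)=-\int\rho\,\sigma_j\big(\operatorname{div}v_j+[\Delta_j,v]\cdot\nabla\sigma\big)-\int\frac\rho{h'}\,v_j\cdot\nabla\Delta_jh(\sigma)\tag{3.6}$$
and
$$\begin{aligned}\mathcal R_j={}&\|(f,\nabla b)\|_{L^\infty}\|\sigma_j\|_{L^2}^2+\big(\|f_j\|_{L^2}+\|[\Delta_j,b]\cdot\nabla\sigma\|_{L^2}\big)\|\sigma_j\|_{L^2}\\&+\|g_j\|_{L^2}\|u_j\|_{L^2}+2^j\|\partial_t\sigma\|_{L^3}\|u_j\|_{L^2}^2 .\end{aligned}$$
Using (2.4) with indices $(\frac52,s-1)$, we find
$$[\mathcal R]_{1;s}^2\lesssim\mathcal FX+NX^2+Y^3.\tag{3.7}$$

We regard (3.6) as a function of its two arguments, with $\rho$ and $h'$ evaluated at the second one. It is linear in $v$ and has two further properties.

*Null structure.* For sufficiently regular $\sigma$, in particular for $\tilde\sigma$,
$$\mathcal T_j(J\nabla h(\sigma),\sigma)=0.\tag{3.8}$$
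Indeed, $v=J\nabla h(\sigma)$ satisfies $\operatorname{div}v=0$, $v\cdot\nabla\sigma=0$ and $v_j\cdot\nabla\Delta_jh(\sigma)=0$. What remains of (3.6) is
$$\int\rho\,\sigma_j\,v\cdot\nabla\sigma_j=-\frac12\int\operatorname{div}(\rho v)\,\sigma_j^2=0 .$$

*Cubic structure.* Integrate the divergence term by parts, and use $\nabla\Delta_jh(\sigma)=h'\nabla\sigma_j+[\Delta_j,h'-1]\nabla\sigma$. This gives
$$\mathcal T_j(v,\sigma)=\int\sigma_jv_j\cdot\nabla\rho-\int\rho\,\sigma_j[\Delta_j,v]\cdot\nabla\sigma-\int\frac\rho{h'}\,v_j\cdot[\Delta_j,h'-1]\nabla\sigma .$$
So $\mathcal T_j$ is a finite sum of the forms in Lemma 1. In the terms containing $v^i$, the other entries are
$$\psi=\partial_iF_1(\sigma),\qquad\phi=F_2(\sigma),\qquad m=1+F_3(\sigma),\qquad\text{with }F_l(0)=0 .$$

**Step 3: two terms with a dissipated density factor.** Decompose
$$\mathcal T_j(u,\sigma)=\mathcal T_j(u^3e_3,\sigma)+\big(\mathcal T_j(u_h,\sigma)-\mathcal T_j(u_h,\tilde\sigma)\big)+\mathcal T_j(u_h,\tilde\sigma).$$
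Time exponents that are not mentioned below equal $\infty$.

In the first term $\psi=\partial_3F_1(\sigma)$. Lemma 1(a) with $q_1=q_3=2$, together with (3.4), gives $[\,\cdot\,]_{1;s}^2\lesssim Y^3$.

The second term telescopes into forms in which exactly one of $\psi,\phi,m$ is a difference. Take $q_1=2$ and argue as follows.

* If the difference is $\psi$, use (a) with $q_3=2$.
* If it is $\phi$, use (b) with $q_2=2$.
* If it is $m$, use (a) with $q_0=2$.

By (3.4), we again get $[\,\cdot\,]^2_{1;s}\lesssim Y^3$.

**Step 4: the normal form.** If $\Omega=0$, then $\tilde\sigma=0$ and the third term vanishes. Let $\Omega>0$. Apply $JS$ to the momentum equation and use $J^2u=-u_h$:
$$\Omega u_h=J\nabla h(\tilde\sigma)+\partial_tJSu+R,\qquad R=\Omega(1-S)u_h-JSG .$$
By the definition of $S$,
$$\|R\|_{2;1/2}\lesssim\|u\|_{2;3/2,5/2}+\|G\|_{2;1/2}\lesssim Y .$$
The null structure (3.8) removes the term $J\nabla h(\tilde\sigma)$. Thus
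$$\Omega\,\mathcal T_j(u_h,\tilde\sigma)=\frac d{dt}\mathcal T_j(JSu,\tilde\sigma)-\dot{\mathcal T}_j+\mathcal T_j(R,\tilde\sigma),$$
where $\dot{\mathcal T}_j$ collects the terms in which the time derivative falls on $\psi$, $\phi$ or $m$. We bound the three pieces.

* Since $\|Su\|_{\infty;s+1}\lesssim\Omega X$, Lemma 1(a) gives $[\mathcal T(JSu,\tilde\sigma)]_{\infty;s}^2\lesssim\Omega Y^3$.
* The three cases of Step 3, with $\partial_tF(\tilde\sigma)$ in place of $F(\sigma)-F(\tilde\sigma)$, give $[\dot{\mathcal T}]_{1;s}^2\lesssim\Omega Y^3$.
* Lemma 1(c) with $q_1=2$ gives $[\mathcal T(R,\tilde\sigma)]_{1;s}^2\lesssim\Omega Y^3$. For $s=\frac12$, take $q_3=2$. For $s=\frac32$, take $q_2=q_3=4$ and use
$$\|F(\tilde\sigma)\|_{4;5/2}^2\le\|F(\tilde\sigma)\|_{\infty;3/2}\|F(\tilde\sigma)\|_{2;7/2}\lesssim\Omega Y^2 .$$

Divide by $\Omega$ and add the bounds of Step 3:
$$\sum_j2^{js}\sup_{t\in I}\Big|\int_{t_0}^t\mathcal T_j(u,\sigma)\,d\tau\Big|^{1/2}\lesssim Y^{3/2}.$$
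Now integrate (3.5), take square roots and sum over $j$. With (3.7), this yields
$$X\lesssim\|(\sigma,u)(t_0)\|_{B^{1/2}\cap B^{3/2}}+(\mathcal FX)^{1/2}+N^{1/2}X+Y^{3/2}.$$
Young's inequality and the smallness of $\eta_0$ finish the proof. ∎

## 4. Uniform stability and the proof of Theorem A

**Proposition 3.** There is $\eta_1>0$ such that for each $K\ge0$ there are $\delta_K,C_K>0$, independent of $\Omega$ and $T$, with the following property.

Let $\bar U=(\bar\sigma,\bar u)\in C([0,T];H^3)$ solve (3.2) with right-hand sides $\bar f,\bar g$. Suppose that
$$\|\bar\sigma\|_{\infty;3/2}\le\eta_1,\qquad\|\bar U\|_{\infty;3/2,5/2}+\|\bar U\|_{2;3/2,5/2}+\|\bar u\|_{1;5/2}\le K,$$
and that
$$d:=\|(\sigma_0^*,u^*_0)-\bar U(0)\|_{\mathcal X}+\mathcal F(\bar f,\bar g)\le\delta_K .$$
Then the solution $(\sigma^*,u^*)$ of (3.2) with data $(\sigma^*_0,u^*_0)$ exists on $[0,T]$, and
$$\|\sigma^*-\bar\sigma\|_{\infty;1/2,3/2}+\|u^*-\bar u\|_{\infty;1/2}+\|u^*-\bar u\|_{2;3/2}\le C_Kd .$$

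*Proof.* The difference $(\sigma,u)=(\sigma^*,u^*)-\bar U$ solves (3.3) with $b=\bar u$, $f=-u\cdot\nabla\bar\sigma-\bar f$ and
$$\begin{aligned}g={}&-u\cdot\nabla u-\bar u\cdot\nabla u-u\cdot\nabla\bar u-\nabla\big(h(\bar\sigma+\sigma)-h(\bar\sigma)-h(\sigma)\big)\\&+(e^{-\sigma^*}-1)\mathcal Lu+e^{-\bar\sigma}(e^{-\sigma}-1)\mathcal L\bar u-\bar g .\end{aligned}$$
The pressure bracket is $\sigma\bar\sigma$ times a smooth function of $(\sigma,\bar\sigma)$. Let $K_I$ denote $\|\bar U\|_{2;3/2,5/2}+\|\bar u\|_{1;5/2}$ on an interval $I$. We first work within the lifespan. There $\|\sigma\|_{\infty;1/2}$ is locally finite, because $\partial_t\sigma\in L^1_{\rm loc}B^{1/2}$.

**The initial layer.** On $I=[0,t]$ with $t\le t_*\le1$, put
$$Z=\|\sigma\|_{\infty;1/2,3/2},\qquad W=\|u\|_{\infty;1/2}+\|u\|_{1;5/2}.$$
Then $\|u\|_{1;3/2}\le\|u\|_{2;3/2}\le W$ and $K_I\lesssim t_*^{1/2}K$. While $Z\le1$, estimates (2.1), (2.3), (2.5) and (2.6) give
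$$\begin{aligned}Z&\lesssim d+(1+K_I)W+(W+K_I)Z,\\ W&\lesssim d+t_*Z+(Z+W+K_I+\eta_1)(Z+W).\end{aligned}$$
For small $\eta_1$, $t_*=t_*(K)$ and $d$, a continuity argument gives $Z+W\lesssim d$. If the solution goes beyond $t_*$, we can choose $t_0\in(0,t_*)$ with $\|u(t_0)\|_{B^{3/2}}\lesssim t_*^{-1/2}d$.

**Finiteness of $X$ after $t_0$.** The velocity $z=u^*$ solves the linear equation
$$\partial_tz+\Omega Jz-\mathcal Lz=(e^{-\sigma^*}-1)\mathcal Lz-u^*\cdot\nabla z-\nabla h(\sigma^*).$$
Suppose that $\|\sigma^*\|_{\infty;3/2}$ is small. On short intervals $\|u^*\|_{2;3/2}$ is also small. By (2.1) and (2.5), the Duhamel map is then a contraction for the norm $\|z\|_{\infty;s}+\|z\|_{2;s+1}$, for both $s=\frac12$ and $s=\frac32$. Hence $X$ is finite, and continuous in the right endpoint, throughout the bootstrap below.

**Later times.** On any $I\subset[t_0,T]$ with $X\le1$, (2.1) and (2.3) give
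$$N\le K_I,\qquad\mathcal F(f,g)\lesssim d+X(X+K_I+\eta_1).$$
For instance, for $s\in\{\frac12,\frac32\}$,
$$\|u\cdot\nabla\bar\sigma\|_{1;s}\lesssim\|u\|_{2;3/2}\|\bar\sigma\|_{2;s+1},\qquad\|u\cdot\nabla\bar\sigma\|_{2;1/2}\lesssim\|u\|_{\infty;3/2}\|\bar\sigma\|_{2;3/2},$$
$$\|(\bar u\cdot\nabla u,\ u\cdot\nabla\bar u,\ \nabla(\sigma\bar\sigma),\ \sigma\mathcal L\bar u)\|_{2;s-1}\lesssim K_I\|(\sigma,u)\|_{\infty;s}.$$

The interval $[t_0,T]$ can be cut into $n(K)$ pieces on which $K_I$ is below any prescribed constant. Indeed, let $k_j(I)=2^{js}\|\bar U_j\|_{L^2(I;L^2)}$ and $k_j=k_j([0,T])$, with $s=\frac32$ or $\frac52$. Then
$$\Big(\sum_jk_j(I)\Big)^2\le K\sum_{k_j\ne0}\frac{k_j(I)^2}{k_j}.$$
The last sum is a nonatomic measure in $I$ of total mass at most $K$. So is $\|\bar u\|_{1;5/2}$.

On each piece, Proposition 2 and continuity bound $X$ by a constant times the sum of $d$ and the norm at the left endpoint. After $n(K)$ steps we obtain $X\le C_Kd$, provided $\delta_K$ is small.

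**Continuation.** Suppose the lifespan ends at some $T^*\le T$. By the equations and the bounds above, each dyadic block has a limit at $T^*$. The Chemin–Lerner bounds make the dyadic sums converge uniformly in time. So the solution has a limit in $\mathcal X$, and local existence extends it. This is a contradiction. ∎

*Proof of Theorem A.* Take $\bar U=0$ and arbitrary $T$ in Proposition 3. Then use (3.1) and (2.3). ∎

## 5. Global regularity of the limit equation

Write $\|r\|_*=\|r\|_{\infty;1/2}+\|r\|_{1;5/2}$. This norm dominates $\|r\|_{2;3/2}$.

**Proposition 4.** Let $\Gamma\in\mathbb R$, $0\le\kappa<\infty$, and let $r_0\in B^{1/2}$ be real. Then (1.3) with datum $r_0$ has a unique solution $r\in C([0,\infty);B^{1/2})$ with $\|r\|_*<\infty$. Moreover $\|r(t)\|_{B^{1/2}}\to0$ as $t\to\infty$.

The $L^2$ bound is supercritical for the parabolic scaling, and there is no maximum principle when $\kappa>0$. In that case we use the Hamiltonian.

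*Proof.* Reflection in $x_3$ exchanges the two signs, so we take $+$.

By (2.5) and $\|r^2\|_{1;3/2}\lesssim\|r\|_{2;3/2}^2$, the usual contraction argument gives a unique maximal solution on $[0,T^*)$. For small data it is global, with $\|r\|_*\lesssim\|r_0\|_{B^{1/2}}$. By (2.2) and (2.5), it is continuous for $t>0$ with values in every $B^s$, $s\ge\frac12$. If $T^*<\infty$, then $\int^{T^*}\|r\|^2_{B^{3/2}}\,dt=\infty$.

**An energy bound.** As in [GIP], split $r=r^\flat+y$. Here $r^\flat$ is the global solution issuing from a low-frequency part of $r_0$ with small $B^{1/2}$ norm. Then $y(0)\in L^2$.

The nonlinear terms belong to $L^1_{\rm loc}L^2$, because $\|r\partial_3r\|_{L^2}\lesssim\|r\|_{B^{1/2}}\|r\|_{B^2}$. Hence $y\in C([0,T^*);L^2)$, and
$$\frac d{dt}\|y\|_{L^2}^2+c\|\nabla y\|_{L^2}^2\lesssim\Big|\int r^\flat y\,\partial_3y\Big|\lesssim\|r^\flat\|_{L^3}\|\nabla y\|_{L^2}^2 .$$
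The right side is absorbed, so
$$y\in L^\infty(0,T^*;L^2)\cap L^2(0,T^*;\dot H^1).\tag{5.1}$$

**No blow-up.** Suppose $T^*<\infty$, and fix $t_0\in(0,T^*)$. Constants may now depend on the solution and on $\kappa$. Put
$$Y=1+\|\nabla r\|_{L^2}^2,\qquad D=\|\nabla_h\nabla r\|_{L^2}^2 .$$
On $[t_0,T^*]$, the function $r^\flat$ is bounded in $L^3\cap L^\infty\cap\dot H^1$. So (5.1) gives $Y\in L^1(t_0,T^*)$.

We use the anisotropic Sobolev inequality
$$\|f\|_{L^3}^3\lesssim\|f\|_{L^2}^{3/2}\|\nabla_hf\|_{L^2}\|\partial_3f\|_{L^2}^{1/2}.\tag{5.2}$$
It gives
$$Y'+c\|\nabla^2r\|_{L^2}^2\lesssim\|\nabla r\|_{L^3}^3\lesssim Y^{3/4}D^{1/2}\|\nabla^2r\|_{L^2}^{1/2},\qquad\text{hence}\qquad Y'\le CYD^{2/3}.\tag{5.3}$$
It suffices to bound $Y$. Indeed, (5.3) then gives $\nabla^2r\in L^2(t_0,T^*;L^2)$. Since $\|r\|^2_{B^{3/2}}\lesssim\|\nabla r\|_{L^2}\|\nabla^2r\|_{L^2}$, this contradicts the blow-up criterion.

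If $\kappa=0$, the maximum principle bounds $\|r\|_{L^\infty}$. The inequality $Y'\lesssim\|r\|_{L^\infty}^2Y$ then bounds $Y$.

Now let $\kappa>0$, and set
$$\mathcal H=\int\Big(\frac\kappa4|\nabla_hr|^2-\frac\Gamma6r^3\Big).$$
The equation reads $\partial_tr=\partial_3\frac{\delta\mathcal H}{\delta r}+\frac12\mathcal L_vr$. Therefore
$$\mathcal H'+cD\lesssim\int|r||\nabla r|^2\lesssim Y+\|y\|_{L^\infty_{x_3}L^2_{x_h}}\|\nabla r\|_{L^2_{x_3}L^4_{x_h}}^2\lesssim Y+Y^{3/4}D^{1/2}.$$
The last step uses $\|y\|^2_{L^\infty_{x_3}L^2_{x_h}}\le2\|y\|_{L^2}\|\partial_3y\|_{L^2}$ and the two-dimensional Ladyzhenskaya inequality.

Applying (5.2) to $y$ gives $\|r\|_{L^3}^3\lesssim(1+\|\nabla_hr\|_{L^2})Y^{1/4}$. Consequently
$$\mathcal H'+cD\le CY^{3/2},\qquad\mathcal H\ge-CY^{1/2}.\tag{5.4}$$

Suppose $Y$ is unbounded. For large $\Lambda$, let $t_2>t_0$ be the first time at which $Y=2\Lambda$. Let $t_1<t_2$ be the last earlier time at which $Y=\Lambda$. From (5.4) and $Y\in L^1$ we get $\int_{t_0}^{t_2}D\le C\Lambda^{1/2}$. Then (5.3) and Hölder's inequality give
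$$\log2\le C\int_{t_1}^{t_2}D^{2/3}\le C\big((t_2-t_1)\Lambda\big)^{1/3}\le C\Big(\int_{\{Y\ge\Lambda\}}Y\,dt\Big)^{1/3}.$$
The right side tends to $0$ as $\Lambda\to\infty$. This is a contradiction, so $T^*=\infty$.

**Decay.** By (5.1) and $\|y\|^2_{B^{1/2}}\lesssim\|y\|_{L^2}\|\nabla y\|_{L^2}$, we have $\liminf_{t\to\infty}\|y(t)\|_{B^{1/2}}=0$. Since $r^\flat$ can be chosen arbitrarily small, the same holds for $r$. The small-data bound now gives $\|r\|_*<\infty$ and $\|r(t)\|_{B^{1/2}}\to0$. ∎

## 6. Proofs of Theorems B and C

We return to the original variables and take a sequence as in Theorem C. Put
$$\beta_n=\varepsilon_n\Omega_n,\qquad\kappa_n=1/(\varepsilon_n\beta_n^2).$$
Note that $\kappa<\infty$ forces $\beta=\infty$. System (1.1) reads
$$\partial_tU+\varepsilon_n^{-1}\mathcal A_nU=\mathcal BU+Q(U,U)+(0,R_n(U)),\tag{6.1}$$
where
$$\mathcal A_nU=(\operatorname{div}u,\ \nabla a+\beta_nJu),\qquad\mathcal BU=(0,\mathcal Lu),$$
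$$Q(U,U')=-\big(u\cdot\nabla a',\ u\cdot\nabla u'+P''(1)a\nabla a'\big),$$
$$R_n(U)=(e^{-\varepsilon_na}-1)\mathcal Lu-\varepsilon_n^{-1}\big(h'(\varepsilon_na)-1-P''(1)\varepsilon_na\big)\nabla a .$$
The group in Theorem C is $\mathcal S_n(t)=e^{-t\mathcal A_n/\varepsilon_n}$. It preserves every norm $\|\cdot\|_{q;s}$.

### 6.1 Waves and resonances

Assume $\xi_h\ne0$ and $\xi_3\ne0$. The symbol of $\mathcal A_n$ is skew-Hermitian. Its eigenvalues are $i\omega$, where
$$\omega^4-(\beta_n^2+|\xi|^2)\omega^2+\beta_n^2\xi_3^2=0 .$$
The four roots are distinct:
$$\omega_{\pm1}=\pm\tfrac12\big(|\xi+\beta_ne_3|-|\xi-\beta_ne_3|\big),\qquad\omega_{\pm2}=\pm\tfrac12\big(|\xi+\beta_ne_3|+|\xi-\beta_ne_3|\big).$$
They satisfy $\omega_1\omega_2=\beta_n\xi_3$ and $\max(\beta_n,|\xi|)\le\omega_2\le\beta_n+|\xi|$. An eigenvector for the root $\omega$ is
$$a=1,\qquad u=\frac{(\omega-i\beta_nJ)\xi_h}{\omega^2-\beta_n^2}+\frac{\xi_3}\omega e_3.\tag{6.2}$$

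Let $\Pi_k^n$ be the orthogonal eigenprojections and $\lambda_k^n=\omega_k/\varepsilon_n$. Formula (6.2) shows that $\Pi_k^n(\xi)$ has a limit $\Pi_k(\xi)$:

* If $0<\beta<\infty$, this follows by continuity.
* If $\beta=0$, first multiply the eigenvectors with $k=\pm1$ by $\beta_n$.
* If $\beta=\infty$, the limiting directions are $(1,\pm e_3)$ for $k=\pm1$ and $(0,\pm\xi_h-iJ\xi_h)$ for $k=\pm2$.

Every eigenvector has $|u|\ge|a|$. For $k=\pm1$ this follows from $|\omega_1|\le|\xi_3|$. For $k=\pm2$ it follows from $\omega a=\xi\cdot u$ and $\omega_2\ge|\xi|$. Hence the averaged viscosity is uniformly parabolic:
$$\bar{\mathcal B}:=\sum_k\Pi_k\mathcal B\Pi_k\le-\tfrac12\min(\mu,\nu)|\xi|^2.\tag{6.3}$$
Complex conjugation combined with $\xi\mapsto-\xi$ permutes the $\Pi_k$. So $\bar{\mathcal B}$ preserves real functions.

Put $p(\xi)=\xi_3|\xi_h|^2$ and
$$\Phi^n_{klm}(\xi,\zeta)=\lambda^n_k(\xi+\zeta)-\lambda^n_l(\xi)-\lambda^n_m(\zeta).$$

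**Lemma 5.** If $k\ne l$, then $|\lambda_k^n-\lambda_l^n|\to\infty$ almost everywhere. Also $|\Phi^n_{klm}|\to\infty$ almost everywhere, except when $\kappa<\infty$ and $k=l=m=\pm1$. In that case
$$\Phi^n_{klm}\to\mp\tfrac\kappa2\big(p(\xi+\zeta)-p(\xi)-p(\zeta)\big).$$

*Proof.* The first claim follows from $\omega_2\pm\omega_1\ge|\xi_h|$ and
$$|\lambda_1^n|\ge\frac{|\xi_3|}{\varepsilon_n+|\xi|/\Omega_n}.$$

For the second claim, first let $\beta<\infty$. There are three cases.

* If $\beta>0$, then $\varepsilon_n\Phi^n$ tends to $\omega_k(\xi+\zeta)-\omega_l(\xi)-\omega_m(\zeta)$, evaluated at $\beta$.
* If $\beta=0$ and some index is $\pm2$, then $\varepsilon_n\Phi^n$ tends to a nontrivial linear combination of $|\xi+\zeta|$, $|\xi|$ and $|\zeta|$.
* If $\beta=0$ and all indices are $\pm1$, then $\Phi^n/\Omega_n$ tends to $\pm\frac{\xi_3+\zeta_3}{|\xi+\zeta|}\pm\frac{\xi_3}{|\xi|}\pm\frac{\zeta_3}{|\zeta|}$.

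In each case the nonzero summands are singular on different affine subspaces of codimension three. So the limit is not identically zero. It is real analytic on the connected complement of these subspaces, and is therefore nonzero almost everywhere.

Now let $\beta=\infty$. For fixed $\xi$,
$$\omega_2=\beta_n+\frac{|\xi_h|^2}{2\beta_n}+O(\beta_n^{-3}),\qquad\omega_1=\xi_3-\frac{p(\xi)}{2\beta_n^2}+O(\beta_n^{-4}).\tag{6.4}$$
If the terms $\pm\beta_n$ do not cancel, then $|\varepsilon_n\Phi^n|\to\infty$. If they cancel, or are absent, then $\varepsilon_n\Phi^n$ tends to a linear form in $(\xi_3,\zeta_3)$. This form is nonzero unless $k=l=m=\pm1$. In that last case
$$\Phi^n=\mp\tfrac{\kappa_n}2\big(p(\xi+\zeta)-p(\xi)-p(\zeta)+O(\beta_n^{-2})\big),$$
and the polynomial is nonzero almost everywhere. ∎

### 6.2 The limiting profile

If $\kappa=\infty$, set $\bar Q_t=0$ and $V=e^{t\bar{\mathcal B}}U_0$.

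If $\kappa<\infty$, let $E_\pm(t)$ be the multiplier $e^{\pm it\kappa p(\xi)/2}$. Set
$$\bar Q_t(V,V')=\sum_\pm E_\pm(-t)\Pi_{\pm1}Q\big(E_\pm(t)\Pi_{\pm1}V,\ E_\pm(t)\Pi_{\pm1}V'\big),$$
$$V=\sum_\pm\big(E_\pm(-t)r_\pm\big)(1,\pm e_3)+\big(0,e^{t\mathcal L_h}u_{0,h}\big).$$
In this case $\bar{\mathcal B}$ equals $\frac12\mathcal L_v$ on the modes $\pm1$ and $\mathcal L_h$ on the modes $\pm2$. Also, for $U=r(1,\pm e_3)$,
$$\Pi_{\pm1}Q(U,U)=\mp\Gamma r\partial_3r\,(1,\pm e_3).$$

So in both cases $V$ is real and, by (6.3) and Proposition 4,
$$\partial_tV=\bar{\mathcal B}V+\bar Q_t(V,V),\qquad V(0)=U_0,\qquad\|V\|_*<\infty,\qquad\lim_{t\to\infty}\|V(t)\|_{B^{1/2}}=0 .$$

Let $V^R$ be the Fourier restriction of $V$ to $\{R^{-1}\le|\xi|\le R\}$, and put
$$D^R=\partial_tV^R-\bar{\mathcal B}V^R-\bar Q_t(V^R,V^R).$$
By (2.1),
$$\|\bar Q_t(V,V')\|_{1;1/2}+\|\bar Q_t(V,V')\|_{2;-1/2}\lesssim\|V\|_*\|V'\|_* .$$
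Hence
$$\|V-V^R\|_*+\|D^R\|_{1;1/2}+\|D^R\|_{2;-1/2}\to0\qquad(R\to\infty).\tag{6.5}$$

### 6.3 The approximate solution

Fix $R$ and $T$. Define $W_n=\mathcal S_n(t)V^R$ and
$$Z_n(t)=\int_0^t\Big\{\mathcal S_n(-\tau)\big[\mathcal BW_n+Q(W_n,W_n)\big]-\bar{\mathcal B}V^R-\bar Q_\tau(V^R,V^R)\Big\}d\tau .$$
We claim that, on $[0,T]$,
$$\|Z_n\|_{\infty;s}\to0\qquad\text{for every }s>0.\tag{6.6}$$

The functions $Z_n$ have spectrum in $\{|\xi|\le2R\}$. They are uniformly Lipschitz in time with values in $L^2$. So it suffices to prove $Z_n(t)\to0$ in $L^2$ for each $t$.

Expand in the eigenprojections. At frequency $\xi$, the quadratic term is a sum of integrals
$$\int_{\mathbb R^3}\!\int_0^te^{i\tau\Phi^n_{klm}(\xi-\zeta,\zeta)}\,\Pi_k^n(\xi)\,\hat Q_\zeta\big[(\Pi_l^n\hat V^R)(\tau,\xi-\zeta),\ (\Pi_m^n\hat V^R)(\tau,\zeta)\big]\,d\tau\,d\zeta ,$$
where $\hat Q_\zeta=O(|\zeta|)$ is the symbol of $Q$.

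The projections are bounded and independent of $\tau$. By Lemma 5 and the Riemann–Lebesgue lemma, the inner integral tends to zero for almost every $(\xi,\zeta)$, except for the resonant triples. For those triples it tends to the corresponding term of $\bar Q$.

The inner integral is dominated by $C_R\int_0^T|\hat V^R(\tau,\xi-\zeta)||\hat V^R(\tau,\zeta)|\,d\tau$. The $\zeta$-integral of this function is bounded uniformly in $\xi$. Dominated convergence, first in $\zeta$ and then in $\xi$, gives convergence in $L^2$.

The viscous term is treated in the same way, with phases $\lambda^n_k-\lambda^n_l$. Only its diagonal part $\bar{\mathcal B}$ survives. This proves (6.6).

Now put $\bar U_n=W_n+\mathcal S_n(t)Z_n$. It solves (6.1) with the error
$$\mathrm{Err}_n=\mathcal S_nD^R+\mathcal B(W_n-\bar U_n)+Q(W_n,W_n)-Q(\bar U_n,\bar U_n)-(0,R_n(\bar U_n)).$$
By (6.6), (2.1) and (2.3), the difference $\mathrm{Err}_n-\mathcal S_nD^R$ tends to zero in $\|\cdot\|_{\infty;-1/2,3/2}$ on $[0,T]$. The term $\mathcal S_nD^R$ has spectrum in $\{|\xi|\le2R\}$.

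### 6.4 Conclusion

Apply the scaling (3.1) to $\bar U_n$. We check the hypotheses of Proposition 3.

* The norms $\|\cdot\|_{2;3/2}$ and $\|\cdot\|_{1;5/2}$ are scale invariant. The other background norms gain a positive power of $\varepsilon_n$. So for large $n$ the background hypotheses hold with $K=C\|V\|_*+1$, which is **independent of $R$ and $T$**.
* The rescaled error satisfies
$$\mathcal F\lesssim\|\mathrm{Err}_n\|_{1;1/2}+\|\mathrm{Err}_n\|_{2;-1/2}+\varepsilon_n\big(\|\mathrm{Err}_n\|_{1;3/2}+\|\mathrm{Err}_n\|_{2;1/2}\big).$$
* The initial value $\varepsilon_n^{-1}\log(1+\varepsilon_na_0)$ tends to $a_0$ in $B^{1/2}\cap B^{3/2}$.

Therefore $\limsup_nd$ is at most a constant times the quantity in (6.5).

Let $\eta>0$ be small. Choose $T$ so that $\|V(t)\|_{B^{1/2}}\le\eta$ for $t\ge T$. Then choose $R$ large. By Proposition 3, for all large $n$ the solution exists on $[0,T]$ and satisfies
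$$\|U_n-\mathcal S_nV\|_{\infty;1/2}+\varepsilon_n\|a_n\|_{\infty;3/2}\le\eta,\qquad\|u_n\|_{2;3/2}\le\|V\|_*+1.\tag{6.7}$$
Theorem A now applies from time $T$. The solution is global, and on $[T,\infty)$
$$\|U_n\|_{\infty;1/2}+\varepsilon_n\|a_n\|_{\infty;3/2}+\|u_n\|_{2;3/2}\le C\eta.\tag{6.8}$$

*Proof of Theorem B.* Suppose the theorem fails for some $\eta$. Then for each $n$ there are $\varepsilon_n\le1/n$ and $\Omega_n\ge n$ for which the conclusion with $M=n$ fails. Along a subsequence, $\beta_n$ and $\kappa_n$ converge in $[0,\infty]$. Then (6.7) and (6.8), applied with a smaller $\eta$, give a contradiction. ∎

*Proof of Theorem C.* Since $\eta$ is arbitrary, (6.7) and (6.8) give
$$\sup_{t\ge0}\|U_n(t)-\mathcal S_n(t)V(t)\|_{B^{1/2}}\to0 .$$
This proves part 1.

If $\kappa<\infty$, then (6.4) shows that the bounded symbols $e^{\pm it\xi_3/\varepsilon_n}\Pi_{\pm1}\mathcal S_n(t)$ converge to $E_\pm(t)\Pi_{\pm1}$. The convergence holds for almost every $\xi$, locally uniformly in $t$. The set $V([0,T])$ is compact in $B^{1/2}$, and $V(t)\to0$ as $t\to\infty$. Part 2 follows. ∎

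## 7. Proof of Theorem D

Here $\varepsilon$ is fixed, and we use the variables of (3.2). Fix a small $\eta\le\eta_1/4$ that depends only on $\mu,\mu',P$.

First consider the *reference solutions* $(\sigma^\Omega,u^\Omega)$, whose initial velocity is $w_0e_3$. By Theorem B or Theorem A, we can choose $\varepsilon_1$ and $\delta_1$ so that these solutions are global for large $\Omega$ and satisfy
$$\|\sigma^\Omega\|_{\infty;3/2}\le\eta,\qquad\|u^\Omega\|_{2;3/2}\le M,\qquad\sup_{t\ge M}\|(\sigma^\Omega,u^\Omega)(t)\|_{B^{1/2}}\le\eta .\tag{7.1}$$
Here $M$ is independent of $\Omega$. None of these choices involves $v_0$.

**Step 1: averaging.** Write $u=e^{-\Omega tJ}v+we_3$ with $v$ horizontal, and put $Z=(\sigma,w,v)$. Then (3.2) becomes
$$\partial_tZ=\mathcal N(\Omega t,Z),$$
where $\mathcal N(\theta,\cdot)$ is a trigonometric polynomial in $\theta$. Each term of $\mathcal N$ is a derivative or a product. Its coefficients are therefore smooth maps $H^{m+2}\to H^m\cap\dot H^{-1}$ for $m\ge2$.

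Let $\bar{\mathcal N}$ be the mean in $\theta$. Terms containing an odd number of rotation factors have mean zero. On horizontal fields, $e^{\theta J}\nabla_h\operatorname{div}e^{-\theta J}$ has mean $\frac12\Delta_h$. So the averaged system $\partial_tZ=\bar{\mathcal N}(Z)$ is
$$\partial_t\sigma+w\partial_3\sigma+\partial_3w=0,\qquad\partial_tw+w\partial_3w+\partial_3h(\sigma)=e^{-\sigma}\mathcal L_vw,\tag{7.2}$$
$$\partial_tv+w\partial_3v=e^{-\sigma}\mathcal L_hv.\tag{7.3}$$
The essential point is that (7.2) does not contain $v$.

Suppose $Z\in C([0,T];H^\infty)$ solves (7.2)–(7.3), with $\|\sigma\|_{\infty;3/2}\le2\eta$. Put
$$\bar Z=Z+\Omega^{-1}\mathcal G(\Omega t,Z),\qquad\mathcal G(\theta,Z)=\int_0^\theta\big(\mathcal N(\theta',Z)-\bar{\mathcal N}(Z)\big)d\theta' .$$
The map $\mathcal G$ is periodic in $\theta$, and $\bar Z(0)=Z(0)$. Moreover,
$$\partial_t\bar Z-\mathcal N(\Omega t,\bar Z)=\mathcal N(\Omega t,Z)-\mathcal N(\Omega t,\bar Z)+\Omega^{-1}D_Z\mathcal G\,\partial_tZ=O(\Omega^{-1})$$
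in $L^\infty(0,T;H^2\cap\dot H^{-1})$.

Proposition 3 applies with $K$ independent of $\Omega$. So for large $\Omega$, the exact solution with data $Z(0)$ exists on $[0,T]$. It differs from $(\sigma,e^{-\Omega tJ}v+we_3)$ by $O(\Omega^{-1})$ in the norms of that proposition.

**Step 2: the solution of (7.2) is global.** System (7.2) is symmetrizable hyperbolic–parabolic for small $|\sigma|$. By the classical local theory [VH], it has an $H^\infty$ solution on a maximal interval $[0,T^*)$. This solution continues as long as $|\sigma|$ stays small and the $H^4$ norm stays bounded.

Apply Step 1 with $v=0$, and let $\Omega\to\infty$ in (7.1). On any $[0,T]$ where $\|\sigma\|_{\infty;3/2}\le2\eta$, we obtain
$$\|\sigma\|_{\infty;3/2}\le\eta,\qquad\|w\|_{2;3/2}\le M .$$
By continuity, these bounds hold on $[0,T^*)$.

Suppose $T^*<\infty$. By (2.5) and the smallness of $\eta$,
$$\|w\|_{1;5/2}\lesssim\|w(0)\|_{B^{1/2}}+M^2+\eta T^* .$$
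Choose $t_0$ so close to $T^*$ that
$$\iota=T^*-t_0+\|w\|_{1;5/2}+\|w\|_{2;3/2}$$
is small on $[t_0,T^*)$. On $[t_0,t]$, put $A=\|\sigma\|_{\infty;5}$ and $W=\|w\|_{\infty;4}+\|w\|_{1;6}$. Use (2.2) with $\vartheta=0$ and $\vartheta=1$, together with (2.3), (2.5) and (2.6). This gives
$$A\lesssim\|\sigma(t_0)\|_{B^5}+W+\iota A,\qquad W\lesssim\|w(t_0)\|_{B^4}+\iota A+(\iota+\eta)W .$$
Thus $A$ and $W$ stay bounded up to $T^*$. The physical energy of (7.2) is nonincreasing and is comparable to $\|(\sigma,w)\|_{L^2}^2$. So the $H^4$ norm is bounded, which is a contradiction.

Hence $T^*=\infty$. Passing to the limit in (7.1) once more gives
$$\|\sigma(t)\|_{B^{3/2}}+\|(\sigma,w)(t)\|_{B^{1/2}}\le2\eta\qquad(t\ge M).$$

**Step 3: arbitrary horizontal velocity.** Equation (7.3) is linear and uniformly parabolic, with smooth coefficients. It has a global $H^\infty$ solution for every $v_0\in H^\infty$. By the first equation of (7.2),
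$$\frac d{dt}\int e^\sigma|v|^2+c\|\nabla v\|_{L^2}^2\le0 .$$
Since $\|v\|^2_{B^{1/2}}\lesssim\|v\|_{L^2}\|\nabla v\|_{L^2}$, there is $T\ge M$ with $\|v(T)\|_{B^{1/2}}\le\eta$.

By Step 1, for large $\Omega$ the exact solution exists on $[0,T]$, and its $\mathcal X$ norm at time $T$ is at most $C\eta$. The threshold in Theorem A does not depend on $\Omega$, so the solution extends for all time. ∎
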